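\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\one}{\mathbf 1}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathfrak X}
\newcommand{\Y}{\mathfrak Y}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{A short proof of the convolution formula\\ for the real motivic zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

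\begin{document}
\maketitle

\begin{abstract}
J.-B. Campesato attached to a Nash function germ a zeta function with coefficients in a Grothendieck ring $\M$ of $\R^*$-equivariant $\AS$-sets, and established a convolution formula for it. We prove this formula without resolution of singularities and without the motivic change of variables. A substitution due to S. Koike and A. Parusiński and one formal identity are enough. The formula then holds for formal power series, and before the class of the affine line is inverted.

We also give a shorter proof that the exponents of a Brieskorn polynomial are arc-analytic invariants. For this we show directly that the zeta function is an arc-analytic invariant in the completion of $\M$.
\end{abstract}

\tableofcontents

\section{Introduction}
J. Denef and F. Loeser \cite{DL99-TS} found that a suitably modified motivic zeta function of $f\oplus g(x,y)=f(x)+g(y)$ is obtained, coefficient by coefficient, as a convolution of those of $f$ and $g$. Their proof goes through a reduction to normal crossings. E. Looijenga \cite{Loo02} recast it in a Grothendieck ring of varieties and brought out the role of reparametrizations of arcs. Other proofs of the resulting Thom--Sebastiani formula were given by G. Guibert, F. Loeser and M. Merle \cite{GLM}, with log-resolutions, and by Lê Quy Thuong \cite{Le}, with model theory.

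For real germs, S. Koike and A. Parusiński \cite[Theorem 2.3]{KP03} proved the analogous formula for the Euler characteristic with compact support $\chi_c$. They sort the jets by the order of $f$ along them, and dispose of the low orders by a substitution $t\mapsto t+\alpha t^k$. Their computation then uses semialgebraic triviality over sectors of the plane and the vanishing of $\chi_c$ on half-open sectors and closed half-planes. These tools are not available for $\AS$-sets, since a half-line is not an $\AS$-set.

J.-B. Campesato \cite{Cam17} adapted the ring of \cite{GLM} to $\AS$-sets and obtained a zeta function which refines those of \cite{KP03} and of G. Fichou \cite{Fic05}. The main result of his paper is the convolution formula in this ring \cite[Theorem 6.15]{Cam17}. To prove it he monomializes both germs, lifts jets by the key lemma of the motivic change of variables, and computes on each pair of strata.

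Our main purpose is to give an elementary proof of this formula (Theorem \ref{thm:conv}). The closest earlier argument is that of \cite{KP03}, from which we take the decomposition and the substitution. We add two observations. Once normalized, the substitution is an equivariant regular trivialization. Moreover the computations with $\chi_c$ can be replaced by a cancellation which holds in the Grothendieck ring itself (Lemma \ref{lem:formal}). This cancellation is modelled on the defining relation of the Grothendieck ring of varieties with exponentials, see \cite{CLL,Bil}. The whole proof consists of Lemma \ref{lem:Y} and Section \ref{sect:conv}.

The last two sections treat the application made in \cite{Cam17}: arc-analytically equivalent Brieskorn polynomials have the same exponents. In Section \ref{sect:aa} we prove the invariance of the zeta function without normal crossings, a rationality formula or an inverse mapping theorem. In general we obtain it only in the completed ring (see Remark \ref{rem:scope}), which suffices for the application. In Section \ref{sect:Br} a symmetry replaces the eleven-step case analysis of \cite[\S8]{Cam17}. Throughout, we take only definitions from \cite{Cam17}.

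\section{Geometric framework}
A subset of a real projective space is arc-symmetric if every real analytic arc either lies in it or meets it at isolated parameter values. An \emph{$\AS$-set} is a finite boolean combination of semialgebraic arc-symmetric sets, and an \emph{$\AS$-map} is a map whose graph is an $\AS$-set. A \emph{Nash} function is a semialgebraic analytic function.

\begin{thm}[{\cite[\S4]{Par04}}]\label{thm:AS}
Zariski-constructible sets are $\AS$-sets. The class $\AS$ is stable under products, inverse images by $\AS$-maps and images by injective $\AS$-maps.
\end{thm}

Let $K_0(\AS)$ be the Grothendieck ring of $\AS$-sets up to $\AS$-bijections, and let $\LL=[\R]$. The next theorem is not used in the proof of the convolution formula.

\begin{thm}[The virtual Poincaré polynomial \cite{MP03,Fic05,MP11}]
There is a ring morphism $\beta:K_0(\AS)\to\Z[u]$ such that $\beta(\R)=u$ and $\beta(X)|_{u=-1}=\chi_c(X)$. If $X\ne\varnothing$, then $\beta(X)$ has degree $\dim X$ and a positive leading coefficient.
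\end{thm}

\section{A Grothendieck ring}
We recall the ring of \cite[\S3]{Cam17}, in a notation which also allows functions with zeros.

\begin{defn}
A \emph{pair of weight $n\ge1$} is an $\AS$-set $X$ with an $\AS$ action of $\R^*$ and an $\AS$-map $\varphi_X:X\to\R$ satisfying $\varphi_X(\lambda\cdot x)=\lambda^n\varphi_X(x)$. The abelian group $K_0^n$ is generated by the classes $[X]$ of the pairs of weight $n$ whose function has no zero, subject to the following relations.
\begin{enumerate}[label=(\arabic*),nosep]
\item $[X]=[Y]$ if $X$ and $Y$ are isomorphic, that is, related by an equivariant $\AS$-bijection which preserves the functions.
\item $[X]=[Y]+[X\setminus Y]$ if $Y$ is a closed invariant $\AS$-subset of $X$.
\item The class of $Y\times\R^m$, with the function $\varphi_Y$, is the same for all actions lifting the action on $Y$.
\end{enumerate}
Replacing the action of $\lambda$ by that of $\lambda^k$ maps $K_0^n$ to $K_0^{kn}$, and $K_0$ denotes the direct limit. It is a ring for the fibre product over $\R^*$, with unit $\one=[\mathrm{id}:\R^*\to\R^*]$. Products with $\AS$-sets carrying the trivial action make it a $K_0(\AS)$-algebra. We put $\M=K_0[\LL^{-1}]$.
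\end{defn}

Relation (2) holds even if $Y$ is not closed, because $X$ is isomorphic to $(Y\times\{0\})\cup((X\setminus Y)\times\{1\})$.

\begin{notation}
Let $X$ and $Y$ be pairs of weight $n$. We write $X^0=\{\varphi_X=0\}$ and $X^*=\{\varphi_X\ne0\}$. The pair $X\oplus Y$ is $X\times Y$ with the diagonal action and the function $\varphi_X(x)+\varphi_Y(y)$. The pair $R$ is the line $\R$ with the identity function and the action $\lambda\cdot r=\lambda^nr$. Finally,
$$\cl X=[X^*]-[X^0\oplus R^*]\in K_0 .$$
This class is additive for finite partitions of $X$ into invariant $\AS$-sets.
\end{notation}

\begin{defn}[{\cite[Notation 6.1]{Cam17}}]
The convolution product is the $K_0(\AS)$-bilinear operation on $K_0$, and hence on $\M$, such that
$$[X]*[Y]=-\cl{X\oplus Y}$$
for pairs $X,Y$ without zeros, taken with a common weight.
\end{defn}

It is well defined, since a relation (1), (2) or (3) in one factor gives relations of the same kind in both terms of $\cl{X\oplus Y}$.

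\section{The motivic local zeta function}
Let $J_n=(t\R[t]/(t^{n+1}))^d\simeq\R^{nd}$ be the space of $n$-jets of arcs at $0\in\R^d$, with the action $(\lambda\cdot\gamma)(t)=\gamma(\lambda t)$. For a Nash germ $f:(\R^d,0)\to(\R,0)$, the coefficients of $f\gamma=f\circ\gamma$ are polynomials in those of $\gamma$. So
$$W_n(f)=\{\gamma\in J_n,\ \ord f\gamma\ge n\}$$
is an algebraic set, and the coefficient of $t^n$ in $f\gamma$ makes it a pair of weight $n$.

\begin{defn}[{\cite[Definitions 4.2 and 6.6]{Cam17}}]
Put $\X_n(f)=W_n(f)^*$ and $[\Y_n(f)]=[\X_n(f)]-[W_n(f)^0]\cdot\one$, where $[W_n(f)^0]\in K_0(\AS)$. The zeta function and the modified zeta function of $f$ are the following elements of $\M[[T]]$:
$$Z_f(T)=\sum_{n\ge1}[\X_n(f)]\LL^{-nd}T^n,\qquad \tilde Z_f(T)=\sum_{n\ge1}[\Y_n(f)]\LL^{-nd}T^n .$$
\end{defn}

\begin{lemma}\label{lem:Y}
$[\Y_n(f)]=\cl{W_n(f)}$.
\end{lemma}
\begin{proof}
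We must show that $[W_n(f)^0\oplus R^*]$ is unchanged when the action on $W_n(f)^0$ is made trivial. Cut $W_n(f)^0$ according to which coordinates vanish. Each piece other than the origin is an invariant constructible subset of a torus $(\R^*)^s$. After a monomial change of coordinates in $GL_s(\Z)$, the action on this torus has weights $(k,0,\ldots,0)$ with $k\ge1$. A constructible subset of $\R^*$ which is stable under $\R_{>0}$ is empty or equal to $\R^*$. So the piece is $\R^*\times B$, with the trivial action on $B$, and it contributes
$$[\R\times B\times R^*]-[\{0\}\times B\times R^*].$$
By relation (3), this does not depend on the action on the factor $\R$.
\end{proof}

\section{The convolution formula}\label{sect:conv}
The set $W_n(f_1\oplus f_2)$ contains $W_n(f_1)\oplus W_n(f_2)$, which accounts for the convolution. On the complement, a reparametrization moves the coefficient of $t^n$ freely, so that the two terms of $\cl{\,\cdot\,}$ cancel. Neither term has to be computed.

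\begin{thm}\label{thm:conv}
Let $f_i:(\R^{d_i},0)\to(\R,0)$, $i=1,2$, be Nash germs. For every $n\ge1$,
$$[\Y_n(f_1\oplus f_2)]=-[\Y_n(f_1)]*[\Y_n(f_2)]\quad\text{in }K_0 .$$
Consequently $\tilde Z_{f_1\oplus f_2}(T)=-\tilde Z_{f_1}(T)\circledast\tilde Z_{f_2}(T)$ in $\M[[T]]$, where $\circledast$ applies $*$ to the coefficients of equal degree.
\end{thm}

\begin{lemma}\label{lem:formal}
For all pairs $X,Y$ of weight $n$, we have $\cl{X\oplus R}=0$ and $\cl{X\oplus Y}=-\cl X*\cl Y$.
\end{lemma}
\begin{proof}
After the equivariant change of variable $r\mapsto r+\varphi_X(x)$, the function of $X\oplus R$ is $r$. Both terms of $\cl{X\oplus R}$ are then the class of the projection $X\times R^*\to\R^*$, which gives the first identity.

Applied to $X^0\oplus Y$, with $R=\{0\}\sqcup R^*$, it reads $\cl{X^0\oplus Y}=-\cl{(X^0\oplus R^*)\oplus Y}$. Hence
$$\cl{X\oplus Y}=\cl{X^*\oplus Y}-\cl{(X^0\oplus R^*)\oplus Y}.$$
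Expand each term in the same way with respect to $Y$. In the four resulting terms both factors are without zeros, so the definition of $*$ gives
\[\cl{X\oplus Y}=-\big([X^*]-[X^0\oplus R^*]\big)*\big([Y^*]-[Y^0\oplus R^*]\big).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
We have the invariant partition
$$W_n(f_1\oplus f_2)=\big(W_n(f_1)\oplus W_n(f_2)\big)\sqcup D_1\sqcup\cdots\sqcup D_{n-1},$$
where $D_\omega$ consists of the $(\gamma_1,\gamma_2)\in W_n(f_1\oplus f_2)$ with $\ord f_1\gamma_1=\omega$. By Lemmas \ref{lem:Y} and \ref{lem:formal}, it suffices to show that $D_\omega$ is isomorphic to $D_\omega^0\oplus R$.

Write $f_1\gamma_1=at^\omega+\cdots$, with $a=a(\gamma_1)\ne0$. Since $\omega<n$, the substitution $t\mapsto t+\alpha t^{n-\omega+1}$ is an automorphism of $\R[t]/(t^{n+1})$. It sends $t^\omega$ to $t^\omega+\omega\alpha t^n$ and fixes $t^j$ for $j>\omega$. Therefore it permutes the jets $\gamma_1$ with given $\omega$ and $a$, and adds $\omega a\alpha\,t^n$ to $f_1\gamma_1$. It follows that the regular map
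$$D_\omega^0\oplus R\longrightarrow D_\omega,\qquad(\gamma_1,\gamma_2,r)\longmapsto\Big(\gamma_1\Big(t+\frac r{\omega a}\,t^{n-\omega+1}\Big),\ \gamma_2\Big)$$
sends $D_\omega^0\times\{r\}$ bijectively onto the fibre of $D_\omega$ over $r$. It is equivariant: the action of $\lambda$ multiplies $\alpha=r/(\omega a)$ by $\lambda^{n-\omega}$, and
\[\lambda\,\big(t+\lambda^{n-\omega}\alpha t^{n-\omega+1}\big)=\lambda t+\alpha(\lambda t)^{n-\omega+1}.\qedhere\]
\end{proof}

\begin{rem}
Only the Taylor polynomials of $f_1$ and $f_2$ were used, so the theorem holds for formal power series without constant term.
\end{rem}

\section{Arc-analytic equivalence}\label{sect:aa}
Here we compare the jets of two equivalent germs directly. The idea is that an injective map which does not decrease volume must preserve it. This use of the positivity of $\beta$ is due to T. Fukui, K. Kurdyka and A. Parusiński \cite{FKP}, and was developed in \cite{Cam16}.

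\begin{defn}[{\cite[Definition 7.5]{Cam17}}]
Nash germs $f,g:(\R^d,0)\to(\R,0)$ are \emph{arc-analytically equivalent} if $f=g\circ h$, where $h:(\R^d,0)\to(\R^d,0)$ is a semialgebraic homeomorphism which maps analytic arcs to analytic arcs and satisfies $|\det dh|>c$, for some $c>0$, wherever $dh$ exists.
\end{defn}

Composing $f$ and $h$ with $x\mapsto\varepsilon x/\sqrt{1+|x|^2}$ does not change $Z_f$, because this map induces equivariant polynomial automorphisms of the $J_n$. So we may assume that $h$ is injective, semialgebraic and arc-analytic on all of $\R^d$. By the theorem of E. Bierstone and P. D. Milman \cite[Theorem 1.1]{BM90}, there is then a finite composition $\sigma:M\to\R^d$ of blowings-up with non-singular nowhere dense algebraic centres such that $\tau=h\circ\sigma$ is Nash. Note that $f\sigma=g\tau$.

Let $\mathcal F^s\M$ be the subgroup spanned by the $[X]\LL^{-i}$ with $i-\dim X\ge s$, and let $\widehat\M=\varprojlim\M/\mathcal F^s\M$.

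\begin{thm}\label{thm:inv}
If $f$ and $g$ are arc-analytically equivalent, then $Z_f(T)=Z_g(T)$ in $\widehat\M[[T]]$. If moreover $\sigma$ is an isomorphism over $\{f\ne0\}$ near the origin, the equality holds in $\M[[T]]$.
\end{thm}

\begin{rem}\label{rem:scope}
In \cite[Theorem 7.11]{Cam17} the equality in $\M[[T]]$ is stated with no condition on $\sigma$, and we do not prove that statement. The proof given there writes the Jacobian divisors in terms of the components of $(f\sigma)^{-1}(0)$, which amounts to the condition above.
\end{rem}

We may assume that $f\ne0$. Choose a nonzero analytic germ $P:(\R^d,0)\to(\R,0)$ such that $\sigma$ is an isomorphism over $\{P\ne0\}$ near the origin. A polynomial vanishing at $0$ and on the images of the centres will do. For the second assertion we take $P=f$.

Let $E=\sigma^{-1}(0)$. There is an integer $C\ge1$ such that every analytic arc $\gamma$ on $M$ with origin in $E$ satisfies
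\begin{equation}\label{eq:loj}
\ord\Jac_\tau(\gamma)\le\ord\Jac_\sigma(\gamma)\le C\ord P\sigma\gamma .
\end{equation}
The first inequality follows from $|\Jac_\tau|\ge c|\Jac_\sigma|$. The second is the Łojasiewicz inequality near the compact set $E$, as $\Jac_\sigma$ vanishes only where $P\sigma$ does.

Embed $M$ in an affine space, and cut $E$ into finitely many constructible pieces along each of which $d$ fixed ambient coordinates are local coordinates of $M$. This identifies the set of $m$-jets with origin in $E$ with $E\times J_m$. On each piece, by the chain rule, a Taylor coefficient of $\sigma$ or $\tau$ is a Nash function on $M$ divided by a polynomial without zeros on the piece. It is an $\AS$-map, because the graph over $E$ of a Nash function on $M$ is compact and arc-symmetric. Hence $\sigma$ and $\tau$ induce equivariant $\AS$-maps $E\times J_m\to J_m$, denoted by the same letters.

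Fix integers $r\ge n\ge1$ and put $m=2Cr$. Consider the invariant $\AS$-sets
\begin{align*}
A_{ij}&=\{\gamma\in E\times J_m,\ \ord P\sigma\gamma\le r,\ \ord\Jac_\sigma(\gamma)=i,\ \ord\Jac_\tau(\gamma)=j\},\\
B_{ij}&=\{\gamma\in A_{ij},\ \ord f\sigma\gamma=n\}.
\end{align*}
By \eqref{eq:loj}, only $j\le i\le Cr$ occur. The sets $B_{ij}$, $\sigma B_{ij}$ and $\tau B_{ij}$ are pairs of weight $n$, for the coefficient of $t^n$ in the composition with $f\sigma$, $f$ and $g$ respectively. The next lemma is a form of the key lemma of \cite[Lemma 3.4]{DL99-Germs} and \cite[Lemma 4.5]{Cam16}.

\begin{lemma}\label{lem:fibres}
Let $(\rho,e)$ be $(\sigma,i)$ or $(\tau,j)$. Then $A_{ij}$ is a union of fibres of $\rho$, its image is an $\AS$-set, and
$$\beta(A_{ij})=u^e\beta(\rho A_{ij}),\qquad[B_{ij}]=\LL^e[\rho B_{ij}].$$
\end{lemma}
\begin{proof}
Let $\gamma$ be an arc whose jet lies in $A_{ij}$, and let $D=d\rho(\gamma(t))$ in local coordinates. The matrix $t^eD^{-1}$ is analytic and $m\ge2e$, so Taylor's formula gives
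$$\rho(\gamma+t^{m+1}D^{-1}z)=\rho\gamma+t^{m+1}\big(z+tG(t,z)\big)$$
with $G$ analytic near $\{0\}\times\R^d$. By the implicit function theorem, $\rho$ maps the set of arcs $\gamma+t^{m+1}D^{-1}\R\{t\}^d$ onto $\rho\gamma+t^{m+1}\R\{t\}^d$. These arcs agree with $\gamma$ modulo $t^{Cr+1}$, so their jets lie in $A_{ij}$. No other arc has the same image as one of them, because a point where $P\sigma\ne0$ is alone in its fibre for $\sigma$, and hence for $\tau$.

The fibre through the jet of $\gamma$ is therefore an affine subspace of $\{\gamma(0)\}\times J_m$ contained in $A_{ij}$. Its direction is the kernel of $D$ modulo $t^{m+1}$, and its dimension is $\dim\R\{t\}^d/D\R\{t\}^d=e$.

Order the coordinate projections $p:J_m\to\R^e$. Let $A^p$ be the union of the fibres in $A_{ij}$ for which $p$ is the first projection to be bijective. It is an $\AS$-set, being defined by rank conditions on a matrix with $\AS$ entries. It is invariant, since the action on $J_m$ is diagonal. Thus $(\rho,p):A^p\to\rho A^p\times\R^e$ is an equivariant bijection, and its target is an $\AS$-set by Theorem \ref{thm:AS}. Summing over $p$ gives the first formula. The second follows from relation (3), because $B_{ij}$ is also a union of fibres.
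\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
For $\rho=\sigma,\tau$, let $S_\rho$ be the complement in $J_m$ of the disjoint sets $\rho A_{ij}$. Analytic arcs lift through blowings-up, so $S_\sigma=\{\ord P\gamma>r\}$.

This set has codimension at least $s=\lfloor r/\mu\rfloor$, where $\mu$ is the multiplicity of $P$. Indeed, in suitable linear coordinates $P$ is a unit times a Weierstrass polynomial of degree $\mu$ in $x_d$. Fix polynomial representatives of $\gamma_1,\ldots,\gamma_{d-1}$. Then $\ord P\gamma>r$ forces $\gamma_d$ to agree up to order $s$ with one of the $\mu$ Puiseux roots of that polynomial.

Lemma \ref{lem:fibres} gives $\beta(\sigma A_{ij})=u^{j-i}\beta(\tau A_{ij})$, whence
$$\beta(S_\sigma)=\beta(S_\tau)+\sum_{j<i}(1-u^{j-i})\,\beta(\tau A_{ij}).$$
The nonzero terms on the right have positive leading coefficients, so each has degree at most $md-s$. Thus $S_\tau$, and the sets $\tau A_{ij}$ and $\sigma A_{ij}$ with $j<i$, have codimension at least $s$. The same is then true of
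$$S_f=\{\gamma\in J_m,\ \ord f\gamma=n\}\setminus\bigsqcup_i\sigma B_{ii},\qquad S_g=\{\gamma\in J_m,\ \ord g\gamma=n\}\setminus\bigsqcup_i\tau B_{ii}.$$
In $\M$ we have $[\sigma B_{ii}]=\LL^{-i}[B_{ii}]=[\tau B_{ii}]$. Using relation (3) to pass from $J_n$ to $J_m$, we obtain
$$\big([\X_n(f)]-[\X_n(g)]\big)\LL^{-nd}=\big([S_f]-[S_g]\big)\LL^{-md}\in\mathcal F^s\M .$$
Letting $r\to\infty$ proves the first assertion.

If $P=f$, truncation maps the sets $B_{ii}$ defined for any $r\ge n$ into those defined for $r=n$. So $S_f$ and $S_g$ contain the inverse images of the corresponding sets for $r=n$. The latter sets then have arbitrarily large codimension. Hence they are empty, and the difference above is zero in $\M$.
\end{proof}

\section{Exponents of Brieskorn polynomials}\label{sect:Br}
We now recover \cite[Proposition 8.3 and Corollary 8.4]{Cam17}. As in that paper, we read the sums $\sum_i\lfloor n/k_i\rfloor$ in the degrees of the coefficients of $\tilde Z_f$, and we choose $n$ by the Chinese remainder theorem. The case analysis is avoided by comparing $n$ with $-n$.

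\begin{thm}\label{thm:Br}
Let $f=\sum_{i=1}^d\varepsilon_ix_i^{k_i}$ and $g=\sum_{i=1}^d\eta_ix_i^{l_i}$, where $\varepsilon_i,\eta_i\in\{\pm1\}$, $2\le k_1\le\cdots\le k_d$ and $2\le l_1\le\cdots\le l_d$. If $Z_f(T)=Z_g(T)$ in $\widehat\M[[T]]$, in particular if $f$ and $g$ are arc-analytically equivalent, then $k_i=l_i$ for all $i$.
\end{thm}

Let $N>0$ be a common multiple of $6$ and of all the exponents. Call an integer \emph{good} if no odd prime factor of $N$ divides it. For $n\in\Z$ put
$$\Delta(n)=\sum_{i=1}^d\Big\lfloor\frac n{k_i}\Big\rfloor-\sum_{i=1}^d\Big\lfloor\frac n{l_i}\Big\rfloor .$$

\begin{lemma}\label{lem:arith}
If $\Delta(n)$ depends only on $\gcd(n,N)$ for good $n\ge1$, then $k_i=l_i$ for all $i$.
\end{lemma}
\begin{proof}
The difference $\Delta(n+N)-\Delta(n)$ is constant and vanishes for $n=1$. So $\Delta$ is $N$-periodic, and the hypothesis extends to all good integers. Since $\lfloor-n/k\rfloor=-1-\lfloor(n-1)/k\rfloor$, we get
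$$\Delta(n)=\Delta(-n)=-\Delta(n-1)\quad\text{for good }n.$$

For each divisor $q$ of $N$, choose $n_q$ such that $\gcd(n_q,N)=q$ and $n_q\equiv2$ modulo every odd prime dividing $N$ but not $q$. Then $n_q\equiv0$ or $2$ modulo each odd prime factor of $N$, so $n_q-1$ and $n_q+2$ are good.

If $n$ is good and odd, then $\Delta(n)=\Delta(1)=0$. If $n$ is good and even, and $q=\gcd(n,N)$, then $n_q-1$ is good and odd, so $\Delta(n)=\Delta(n_q)=-\Delta(n_q-1)=0$. Therefore
\begin{equation}\label{eq:zero}
\Delta(n)=\Delta(n-1)=0\quad\text{for good }n .
\end{equation}

The number $\delta(n)=\Delta(n)-\Delta(n-1)=\#\{i,\ k_i\mid n\}-\#\{i,\ l_i\mid n\}$ depends only on $\gcd(n,N)$. By \eqref{eq:zero} it vanishes on good integers, and
$$\delta(q)+\delta(n_q+1)=\Delta(n_q+1)-\Delta(n_q-1)=0 .$$
If $3\mid q$, then $n_q+1$ is good and so $\delta(q)=0$. Thus $\delta$ vanishes on multiples of $3$. If $3\nmid q$, then $3\mid n_q+1$ and again $\delta(q)=0$. Hence $\delta=0$. If the two lists of exponents differed, $\delta$ would be nonzero at the least integer occurring in them with different multiplicities.
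\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Br}]
The rules $[X]\mapsto\beta(X)$ and $\beta^+:[X]\mapsto\beta(\varphi_X^{-1}(1))$ define additive maps $\M\to\Z[u,u^{-1}]$, under which $\LL$ acts as $u$. They send $\mathcal F^s\M$ to Laurent polynomials of degree at most $-s$. So each takes the same value on $[\X_n(f)]$ and $[\X_n(g)]$. Since
$$\beta(W_n(f)^0)=u^{nd}-\sum_{i=1}^n\beta(\X_i(f))\,u^{(n-i)d},$$
it follows that $\beta^+[\Y_n(f)]=\beta^+[\Y_n(g)]$ for all $n$.

Theorem \ref{thm:conv} and Lemmas \ref{lem:Y} and \ref{lem:formal} give $[\Y_n(f)]=\cl{\bigoplus_iW_n(\varepsilon_ix^{k_i})}$. The pair $W_n(\varepsilon x^k)$ consists of the jets of order at least $n/k$. It has $n-\lfloor n/k\rfloor$ free coordinates on which its function does not depend. If $k\nmid n$, there is no other coordinate and the function is zero. If $k\mid n$, there is one more coordinate $x$ and the function is $\varepsilon x^k$. Let $I=\{i,\ k_i\mid n\}$ and $f_I=\sum_{i\in I}\varepsilon_ix_i^{k_i}:\R^I\to\R$. Then (compare \cite{Cam18})
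$$\beta^+[\Y_n(f)]=u^{nd-\sum_i\lfloor n/k_i\rfloor}\,Q_{f,n},\qquad Q_{f,n}=\beta(f_I^{-1}(1))-\beta(f_I^{-1}(0)).$$
The polynomial $Q_{f,n}$ depends on $n$ only through $\gcd(n,N)$.

If $n$ is good, all the $k_i$ with $i\in I$ are even. The involution $x\mapsto-x$ then acts freely on $f_I^{-1}(1)$ and on $f_I^{-1}(0)\setminus\{0\}$, so both sets have even $\chi_c$. Hence $Q_{f,n}(-1)$ is odd and $Q_{f,n}\ne0$. The same holds for $g$. Thus $\Delta(n)=\deg Q_{f,n}-\deg Q_{g,n}$ for good $n\ge1$, and Lemma \ref{lem:arith} applies.
\end{proof}

\end{document}
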